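# Past incompleteness without expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Borde–Guth–Vilenkin theorem shows that a geodesic is past-incomplete if the expansion rate averaged along it is positive. Emergent, oscillating and some eternally inflating models escape because this average vanishes. I prove that the expansion hypothesis can be dropped when the metric fluctuates. Weak, short-lived, independent scalar fluctuations produce entropy at a rate fixed by their two-point function. If this entropy outgrows the logarithm of the volume of the sections of the causal past, then with probability one almost every timelike and null geodesic is past-incomplete. Persistent fluctuations of arbitrarily small amplitude therefore make static, and even slowly contracting, universes incomplete. The rate is sharp in the weak-noise limit. The theorem assumes no symmetry, field equation or energy condition.

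## 1. Introduction: the loopholes in the incompleteness theorem

Borde, Guth and Vilenkin (BGV) showed that inflation cannot describe its own past [1, 2]. A geodesic traced backwards through an expanding region is blueshifted, and it reaches infinite energy in finite affine length. In the form given by Pavlović and Sossich [3] and by Garcia-Saenz, Hua and Zhao [4], the hypothesis is that the local Hubble parameter, averaged over every past segment ending at a given point, exceeds a fixed positive constant. Kothawala [5] and Kinney [6] have included the shear and acceleration of the test particles. All these versions assume positive average expansion, and other recent incompleteness theorems rely on energy conditions [7]. The following possibilities remain:

1. *The universe may have been static.* The emergent universe [8] and the eternally inflating model of Easson, Lesnefsky and Davies [9, 10] approach a constant scale factor in the past, and are complete.

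2. *It may have oscillated.* A periodic universe [11] has no net expansion. Mithani and Vilenkin [12] argued against static and oscillating models by quantum collapse, but that argument needs a particular dynamics.

3. *It may contain regions of contraction.* Guth [2] notes that these might evade the theorem. Kinney [6] finds that a perturbative check of the hypothesis is inconclusive in chaotic eternal inflation.

4. *It may have contracted as a whole,* as in the past half of de Sitter space [13].

The complete models in this list are exactly quiet in the remote past. I will show that if the metric keeps fluctuating, the blueshift need not be assumed, because the fluctuations produce it. Let $V(t)$ be the volume of our causal past at look-back time $t$, let $N_*(t)$ be the largest lapse there, and let $S(t)$ be the entropy defined in Eq. (4) below. Almost every causal geodesic is past-incomplete provided that

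$$\int_0^\infty N_*(t)\left[V(t)\,e^{-(1-\delta)S(t)}\right]^{1/3}dt<\infty , \tag{1}$$

where $\delta$ can be made arbitrarily small by taking the noise weak. For persistent fluctuations this closes the first two loopholes. It closes the other two unless the causal past grows exponentially, at a rate that I compute.

The mechanism is a form of Fermi acceleration, whose link with entropy growth is known from driven Hamiltonian systems [14]. That random maps generically distort volumes exponentially goes back to Furstenberg and Baxendale [15]. The change of variables in Section 4 is the one behind the relations of Jarzynski and of Sagawa and Ueda [16]. In relativity, Bailleul [17] studied the incompleteness of randomly accelerated paths in a fixed metric, while Moffat and Ford [18] suggested that metric fluctuations might open a way around the singularity theorems. To my knowledge, the criterion (1) for the geodesics of a fluctuating metric, and its sharpness, are new.

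## 2. Fluctuating Universes: Mechanism and Assumptions

### 2.1 A random walk in momentum

A heuristic picture shows what to expect. A photon crossing a random time-dependent potential performs a random walk in $\ell=\ln|p|$, say with variance $D$ per unit time. By Liouville's theorem the walk must preserve the measure $d^3p\propto e^{3\ell}d\ell$, which requires an upward drift $3D/2$. The argument applies equally to a photon traced into the past. Its energy then grows exponentially, and its affine length $\int dt/|p|$ is finite.

In an inhomogeneous spacetime the background also changes the momentum, by amounts much larger than this drift. I will therefore follow the phase-space volume over which the geodesic is spread, which the background cannot change.

### 2.2 The assumptions

Let $t\ge0$ increase *into the past*, and consider

$$ds^2=-e^{2\psi}N^2dt^2+e^{-2\beta\psi}h_{ij}\,dx^idx^j,\qquad -1<\beta\le1 . \tag{2}$$

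Setting $\psi=0$ gives the background. Its $N(t,x)$ and $h_{ij}(t,x)$ are smooth, and its slices are Cauchy surfaces, compact or not. Every globally hyperbolic spacetime can be written in this way [19]. The choice $\beta=1$ gives a Newtonian potential, and $\beta=0$ a fluctuation of the lapse.

The random field $\psi$ vanishes outside disjoint intervals $I_n=[t_n,t_n+\Delta]$, with $0\le t_1<t_2<\cdots$. On $I_n$ it equals $\epsilon_n\psi_n$, where $\epsilon_n>0$ is a number. Angle brackets denote expectation values. I assume that the following hold for some constant $K\geq1$.

**(A)** *The background is regular while a fluctuation acts.* For each $n$, every point is the center of a unit coordinate ball in which $N$, $1/N$, $h_{ij}$, $h^{ij}$ and their derivatives up to third order are bounded by $K$ during $I_n$. No bounds are imposed between the intervals.

**(B)** *Each fluctuation is fresh.* The $\psi_n$ are independent smooth fields of mean zero, vanishing near the ends of $I_n$. In the same charts, $\psi_n$ and its spatial derivatives up to third order are bounded by $K$.

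**(C)** *The fluctuations are inhomogeneous.* Let $\Psi=\Delta^{-1}\int_{I_n}\psi_n\,dt$, and define the part of its gradient that is uncorrelated with its value:

$$q_i=\partial_i\Psi-\Psi\,\frac{\langle\Psi\,\partial_i\Psi\rangle}{\langle\Psi^2\rangle},\qquad Q_{ij}=\langle q_iq_j\rangle . \tag{3}$$

Then $\langle\Psi^2\rangle\ge1/K$ and $\operatorname{tr}Q\ge1/K$ everywhere.

Traces and the largest eigenvalue $\|Q\|$ are taken with $h_{ij}(t_n)$. The entropy of the fluctuations is defined by

$$\Gamma_n=\inf_x\frac{N^2(\operatorname{tr}Q)^2}{\|Q\|}\bigg|_{t_n},\qquad s_n=\tfrac12(1+\beta)^2\,\Gamma_n\,\epsilon_n^2\Delta^2,\qquad S(t)=\sum_{t_n+\Delta\le t}s_n . \tag{4}$$

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $K$ and $\beta$ unless stated otherwise. In particular $C^{-1}\le\Gamma_n\le C$. I fix $\delta\in(0,1)$ and call the noise *weak* if $\Delta$ and all $\epsilon_n$ are at most $\epsilon_*$. Here $\epsilon_*(K,\beta,\delta)\le1/K$ is chosen small enough for the estimates below.

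As an example, take a flat Robertson–Walker background with scale factor $a(t)$, and

$$\psi_n=b\Big(\frac{t-t_n}{\Delta}\Big)\sum_{i=1}^3\cos\big(k\,a(t_n)x^i+\theta_{ni}\big),$$

where $b$ is a bump of unit integral on $(0,1)$ and the phases are independent and uniform. Then $s_n=\frac94(1+\beta)^2k^2\epsilon_n^2\Delta^2$. On a general background obeying (A), one can use bumps $\chi$ and $x^i\chi$, centered on a net of points, with independent random signs.

A geodesic traced into the past is a trajectory $z(t)=(x,p)$ of a Hamiltonian $\mathcal H$, and its affine parameter is $\tau$:

$$\mathcal H=Ne^{\psi}\sqrt{m^2+e^{2\beta\psi}|p|^2},\qquad \frac{d\tau}{dt}=\frac{Ne^{\psi}}{\sqrt{m^2+e^{2\beta\psi}|p|^2}}\le\frac{e^2N}{|p|}. \tag{5}$$

Here $|p|^2=h^{ij}p_ip_j$, with $m=1$ for timelike geodesics, and $m=0$, $p\ne0$ for null ones. Causal curves have bounded coordinate speed during each $I_n$, so the slices remain Cauchy surfaces. Evolution between any two times is thus a bijection of phase space preserving $dz=d^3x\,d^3p$. "Almost every geodesic" refers to this measure.

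## 3. The Entropy of a Single Fluctuation

The idea is that a particle leaving a fluctuation carries a record of it, since its momentum is correlated with the force it has just felt. Let $\Phi$ be the random evolution across $I_n$. I will construct a function $w_n$ on phase space, depending on the noise only through $\psi_n$, such that for every non-random $z$

$$\langle e^{w_n(z)}\rangle\le1,\qquad \langle w_n(\Phi z)\rangle\ge(1-\delta/2)\,s_n,\qquad |w_n|\le C\sqrt{s_n}. \tag{6}$$

Drop the index on $\epsilon_n$, $\Gamma_n$ and $s_n$. With $E=\sqrt{m^2+|p|^2}$ and $v=|p|/E$,

$$\mathcal H=NE+\epsilon\psi_nG+O(\epsilon^2E),\qquad G=NE(1+\beta v^2). \tag{7}$$

Since $\beta>-1$, the ratio $G/E$ is bounded away from zero. Using the geometry at time $t_n$, define

$$\xi^i=\frac{h^{ij}q_j}{\operatorname{tr}Q},\qquad u(z)=-\frac{\xi^ip_i}{G}. \tag{8}$$

By Eq. (3), $\langle\xi^i\rangle=0$, $\langle\xi^i\Psi\rangle=0$, and $\langle\xi^i\partial_j\Psi\rangle=Q^i{}_j/\operatorname{tr}Q$. By (A)–(C), $\xi$ and its first two derivatives are bounded by $C$. Hence $|u|\le C$ and $\langle u(z)\rangle=0$. Also, $v/(1+\beta v^2)$ is increasing on $[0,1]$ when $\beta\le1$, so

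$$\langle u(z)^2\rangle\le\frac{\|Q\|}{N^2(\operatorname{tr}Q)^2}\,\frac{v^2}{(1+\beta v^2)^2}\le\frac1{(1+\beta)^2\Gamma}. \tag{9}$$

Next I compute $\langle u(\Phi z)\rangle$. Rescaling $(m,p)$ by a constant preserves both $u$ and Hamilton's equations, so I may take $E(z)=1$ and $0\le m\le1$. In the chart centered at $z$, the trajectory moves a distance $O(\Delta)$ and keeps $\frac12<E<2$. In this region $u$ has two bounded derivatives, and the remainder in Eq. (7) has first derivatives $O(\epsilon^2)$. All estimates are therefore uniform in $z$.

Write $X_F=\partial_pF\cdot\partial_x-\partial_xF\cdot\partial_p$, and let $y(t)$ be the difference between the perturbed and background trajectories starting at $z$. The vector fields $X_{NE}$ and $X_{\psi_nG}$ are uniformly Lipschitz in $z$, and $X_{\psi_n G}$ changes by $O(\Delta)$ if $G$ is frozen at $t_n$. Gronwall's inequality gives $y=O(\epsilon\Delta)$, and then

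$$\dot y=\epsilon\,X_{\psi_n(t)G(t_n)}(z)+O(\epsilon\Delta+\epsilon^2).$$

If $\Phi^0$ is the background evolution, integration yields

$$\Phi z-\Phi^0z=\epsilon\Delta\,\big[X_{\Psi G}(z)+O(\epsilon+\Delta)\big]. \tag{10}$$

The point $\Phi^0z$ is not random, so $\langle u(\Phi^0z)\rangle=0$. Both endpoints lie within $O(\Delta)$ of $z$, and Taylor's theorem gives

$$\langle u(\Phi z)\rangle=\epsilon\Delta\,\big[\langle X_{\Psi G}\,u\rangle(z)+O(\epsilon+\Delta)\big].$$

The leading term can be found exactly. Hamiltonian vector fields are divergence-free, so $\langle X_{\Psi G}u\rangle=\operatorname{div}\langle uX_{\Psi G}\rangle$. Now $X_{\Psi G}=\Psi X_G-G\,\partial_j\Psi\,\partial/\partial p_j$, and $\langle u\Psi\rangle=0$. Therefore

$$\langle uX_{\Psi G}\rangle=\frac{p_i\,Q^i{}_j}{\operatorname{tr}Q}\,\frac{\partial}{\partial p_j},$$

whose divergence is $1$, whatever the background and the mass. Thus

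$$\langle u(\Phi z)\rangle=\epsilon\Delta\,[1+O(\epsilon+\Delta)]. \tag{11}$$

Finally, put $\kappa=(1+\beta)^2\Gamma\epsilon\Delta$, so that $\kappa\epsilon\Delta=2s$. By Eq. (9),

$$\langle e^{\kappa u(z)}\rangle\le1+s+C_1\kappa^3,$$

with $C_1$ depending only on $K$ and $\beta$. Define

$$w_n=\kappa u-s-C_1\kappa^3 .$$

The first and third properties in Eq. (6) follow at once. Equation (11) gives $\langle w_n(\Phi z)\rangle=s\,[1+O(\epsilon+\Delta)]$, which is the second when $\epsilon_*$ is small enough.

## 4. Does a Fluctuating Universe Need a Beginning?

I will now show that the answer is yes, in the sense of geodesic incompleteness, whenever Eq. (1) holds. The records left by successive fluctuations spread the geodesic over a phase-space volume of roughly $e^S$ or more. Only a volume $V$ is available in position, so the rest must be found in momentum.

Fix a compact region $R$ of the slice $t=0$. Let $B_t$ be a non-random measurable family of regions that contain, in every realization, the part of the slice $t$ lying in the causal past of $R$. Let $V(t)$ be the volume of $B_t$ in the metric $h$, and let $N_*(t)=\sup_{B_t}N$. In a closed universe $B_t$ can be the whole slice.

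Choose $z(0)$ uniformly, and independently of the noise, from a compact set of phase-space volume $\Omega>0$ lying over $R$. Averages will now include this choice. Define

$$W(t)=\sum_{t_n+\Delta\le t}w_n\big(z(t_n+\Delta)\big).$$

The first fact needed is that, for any non-random function $F\ge0$,

$$\big\langle e^{W(t)}F(z(t))\big\rangle\le\frac1\Omega\int F\,dz . \tag{12}$$

To see this, fix the noise and change the integration variable from $z(0)$ to $z=z(t)$. The Jacobian is one and the initial density is at most $1/\Omega$. The left side is then at most

$$\frac1\Omega\int dz\,F(z)\,\Big\langle\prod_ne^{w_n(z_n)}\Big\rangle,$$

where $z_n$ is the point at time $t_n+\Delta$ on the trajectory that reaches $z$ at time $t$. For fixed $z$, the point $z_n$ depends only on the $\psi_k$ with $k>n$. Hence $\psi_1$ appears only in the function $w_1$. By Eq. (6), averaging over $\psi_1$ replaces the first factor by at most one. Averaging next over $\psi_2$, and so on, proves Eq. (12).

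The second fact is that $W$ keeps pace with $S$. Condition on $z(0)$ and $\psi_1,\dots,\psi_{n-1}$. This fixes $z(t_n)$, so by Eq. (6) the $n$th term of $W$ has conditional mean at least $(1-\delta/2)s_n$ and size at most $C\sqrt{s_n}$. Hoeffding's lemma [20] states that $\langle e^{-\mu Z}\rangle\le e^{-\mu\langle Z\rangle+\mu^2c^2/2}$ whenever $|Z|\le c$. With $\mu=\delta/C^2$, it shows that $e^{-\mu[W-(1-\delta)S]}$ is a positive supermartingale starting at one. Such a process ever exceeds a level $L$ with probability at most $1/L$. Therefore

$$\operatorname{Prob}\Big\{\inf_t\,[W(t)-(1-\delta)S(t)]<-r\Big\}\le e^{-\mu r}, \tag{13}$$

and the infimum is finite with probability one.

To combine the two facts, define

$$\tilde a(t)=\big[V e^{-(1-\delta)S}\big]^{1/3},\qquad A_T=\int_T^\infty N_*\,\tilde a\,dt ,$$

so that Eq. (1) says $A_0<\infty$. Let $F_t(z)$ equal $1/|p|$ when $x\in B_t$ and $|p|<1/\tilde a(t)$, and zero otherwise. Then $\int F_t\,dz=2\pi V/\tilde a^2$. Along the geodesic, $1/|p|\le\tilde a+F_t$. By Eq. (5), the affine length $\tau_T$ of the part beyond look-back time $T$ obeys

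$$\tau_T\le e^2\Big[A_T+\int_T^\infty N_*F_t(z(t))\,dt\Big]. \tag{14}$$

Equation (12) bounds a weighted version of the last integral:

$$Y_T\equiv\int_T^\infty N_*\,e^{W-(1-\delta)S}F_t(z(t))\,dt,\qquad \langle Y_T\rangle\le\frac{2\pi}{\Omega}A_T . \tag{15}$$

Outside the event in Eq. (13), the integral in Eq. (14) is at most $e^rY_T$. Markov's inequality then gives, for all $r,L>0$,

$$\operatorname{Prob}\big\{\tau_T>e^2A_T(1+L)\big\}\le e^{-\mu r}+\frac{2\pi e^r}{\Omega L}. \tag{16}$$

Letting $L\to\infty$ and then $r\to\infty$ shows that $\tau_0$ is finite with probability one.

The blueshift can be exhibited directly. Apply Eq. (12) at time $t_n$ to the indicator of the set $x\in B_{t_n}$, $|p|<1/(n\tilde a(t_n))$, and multiply by $e^{-(1-\delta)S}$. The resulting bounds, $4\pi/(3\Omega n^3)$, are summable. Since $e^{W-(1-\delta)S}$ is bounded below with probability one, only finitely many of these events occur. So, for all large $n$,

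$$|p(t_n)|\ge\frac1n\left[\frac{e^{(1-\delta)S(t_n)}}{V(t_n)}\right]^{1/3}. \tag{17}$$

Fubini's theorem and a countable exhaustion of the initial momenta complete the proof of the main result.

**Theorem 1.** *Given $K\ge1$, $\beta\in(-1,1]$ and $\delta\in(0,1)$, there is an $\epsilon_*>0$ with the following property. Suppose that (A)–(C) hold with $\Delta,\epsilon_n\le\epsilon_*$, and that the integral (1) converges for the compact region $R$. Then, with probability one, almost every timelike geodesic and almost every null geodesic through $R$ is past-incomplete. These geodesics are blueshifted according to Eq. (17), and their lengths obey Eq. (16).*

The constants depend on the background only through $K$. The background may therefore itself be random, with large or long-lived fluctuations of any kind, provided that the hypotheses hold conditionally on it.

For null geodesics the theorem also covers the metric $-N^2dt^2+e^{-2\psi}h_{ij}dx^idx^j$, which differs from the case $\beta=0$ by a bounded conformal factor. The same observation shows why $\beta=-1$ must be excluded: the metric (2) is then conformal to the background by a bounded factor. Nor can (C) simply be omitted, since a spatially constant $\psi$ does not affect the completeness of a Robertson–Walker universe.

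## 5. How Much Contraction Is Enough?

One might suspect that $S$ is only a crude lower bound on the effect of the noise. A direct calculation shows that its coefficient cannot be improved.

Take $N=1$ and $h_{ij}=a(t)^2\delta_{ij}$, with (A)–(C) holding in Cartesian charts scaled so that $a(t_n)=1$. Suppose that the law of each $\psi_n$ is translation invariant and that $Q_{ij}\propto h_{ij}$, as in the example of Section 2. Then $\langle\Psi\nabla\Psi\rangle=0$ and $\Gamma_n=3\langle|\nabla\Psi|^2\rangle$.

For a null geodesic, the comoving momentum $P=a|p|$ is constant between fluctuations. During $I_n$ the Hamiltonian is $cP$, with $c=e^{(1+\beta)\psi}/a$. Write $c=\bar c(t)+\varphi$, where $\bar c=\langle c\rangle$ is independent of position. The field $\varphi$ and its first three spatial derivatives are $O(\epsilon)$. If $\mathbf n$ is the direction of motion, Hamilton's equations are

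$$\dot{\mathbf x}=c\,\mathbf n,\qquad \dot{\mathbf n}=-\nabla_{\!\perp}\varphi,\qquad \frac{d\ln P}{dt}=-\mathbf n\cdot\nabla\varphi .$$

Start from $(\mathbf x_0,\mathbf n_0)$ at $t_n$, and compare with the non-random line $\bar{\mathbf x}=\mathbf x_0+\mathbf n_0\int_{t_n}^t\bar c\,dt'$. Up to errors $O(\epsilon\Delta^2)$,

$$\mathbf n-\mathbf n_0=-\int_{t_n}^t\nabla_{\!\perp}\varphi(t',\mathbf x_0)\,dt',\qquad \mathbf x-\bar{\mathbf x}=\mathbf n_0\int_{t_n}^t\varphi(t',\mathbf x_0)\,dt' .$$

Now expand $-\mathbf n\cdot\nabla\varphi$ about that line. The leading term, $-\mathbf n_0\cdot\nabla\varphi(t,\bar{\mathbf x})$, has mean zero. What remains is

$$\Big\langle\frac{d\ln P}{dt}\Big\rangle=\int_{t_n}^t\big\langle\nabla_{\!\perp}\varphi(t')\cdot\nabla_{\!\perp}\varphi(t)-\varphi(t')\,\partial_\parallel^2\varphi(t)\big\rangle\,dt'+O(\epsilon^2\Delta^2),$$

with the fields evaluated at $\mathbf x_0$ and $\partial_\parallel=\mathbf n_0\cdot\nabla$. Translation invariance turns the integrand into $\langle\nabla\varphi(t')\cdot\nabla\varphi(t)\rangle$. Since $\varphi=(1+\beta)\epsilon\psi_n+O(\epsilon\Delta+\epsilon^2)$, together with its gradient, the mean change in $\ln P$ across $I_n$ is

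$$\tfrac12\Big\langle\Big|\int_{I_n}\nabla\varphi\,dt\Big|^2\Big\rangle+O(\epsilon^2\Delta^3)=\frac{s_n}{3}\,[1+O(\epsilon+\Delta)]. \tag{18}$$

The change during $I_n$ never exceeds $C\sqrt{s_n}$ in size. The argument leading to Eq. (13) therefore applies with either sign, and shows that $|\ln P-S/3|-\delta S/3$ is bounded above with probability one. Finally, $d\tau/dt$ is within a bounded factor of $a/P$. This proves the following.

**Theorem 2.** *In this flat Robertson–Walker setting, with weak noise, almost every null geodesic is, with probability one, past-incomplete if $\int^\infty a\,e^{-(1-\delta)S/3}dt<\infty$, and past-complete if $\int^\infty a\,e^{-(1+\delta)S/3}dt=\infty$.*

Without noise this reduces to the familiar criterion based on $\int a\,dt$ [9].

Consider a universe contracting at a constant rate, $a=e^{-Ht}$ with $H<0$, with fluctuations of equal strength at times $t_n=nT_0$. Then $S=\sigma t$ up to a bounded term, where $\sigma=s_n/T_0$. The causal past has bounded comoving radius, so $V$ is at most a constant times $a^3$. Theorem 1 gives incompleteness for $3|H|<(1-\delta)\sigma$, while Theorem 2 gives completeness of almost every null geodesic for $3|H|\ge(1+\delta)\sigma$. Thus the threshold of the BGV theorem, $H=0$, is moved to

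$$H_c=-\frac{\sigma}{3}=-\frac{(1+\beta)^2\epsilon^2\Delta^2\langle|\nabla\Psi|^2\rangle}{2T_0}, \tag{19}$$

with a relative error that vanishes in the weak-noise limit. In particular, Theorem 1 would be false if the factor $1-\delta$ in Eq. (1) were replaced by any fixed number greater than one.

## 6. Implications for Past-Eternal Models

Call the fluctuations *persistent* if the $\epsilon_n$ are bounded below and the gaps $t_{n+1}-t_n$ are bounded above. Then $\sigma\equiv\liminf S(t)/t$ is positive. Equation (1) holds whenever

$$\lambda\equiv\limsup_{t\to\infty}\frac{\ln(N_*^3V)}{t}<(1-\delta)\,\sigma . \tag{20}$$

This condition refers only to the size of the causal past, and not to the expansion along any geodesic.

The closed emergent and oscillating models [8, 10, 11] have $N=1$, bounded volume and regular geometry in the past, so $\lambda=0$. Persistent weak noise makes almost all of their causal geodesics incomplete, however small its amplitude. The same is true of any closed background obeying (A) whose lapse and volume grow subexponentially into the past, however it is divided into expanding and contracting regions.

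For a flat Robertson–Walker background with $a=e^{-\bar Ht+o(t)}$, the volume $V$ is at most a constant times $a^3(1+\int_0^tdt'/a)^3$. Hence $\lambda\le\max(0,-3\bar H)$. This estimate survives if $N$ and $h_{ij}$ agree with the Robertson–Walker values only to within factors $e^{o(t)}$, which allows shear and embedded contraction. All such models obeying (A) are incomplete when $\bar H>-(1-\delta)\sigma/3$.

When Eq. (20) holds and the lapse is bounded, long geodesics are also very rare. In that case $A_T$ is at most a constant times $e^{-cT}$, for some $c>0$. Take $L=1/A_T$ and $r=cT/2$ in Eq. (16). The part of a timelike geodesic with $t\le T$ has length at most a constant times $T$, so the distribution of past proper time has an exponential tail.

Could a static model be saved by letting its fluctuations fade? Take $t_n=nT_0$ and $\epsilon_n\propto n^{-\gamma}$. For $0<\gamma<\frac12$, the entropy grows as $t^{1-2\gamma}$, and Eq. (1) holds whenever $N_*$ and $V$ grow at most polynomially. This includes Minkowski space, even though the perturbation then tends uniformly to zero in the past. For $\gamma>\frac12$ the entropy is bounded, and Theorem 2 shows that almost every null geodesic of the perturbed Minkowski space is complete. The critical power is therefore $\frac12$.

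The theorem has limits. It says nothing about an exceptional set of geodesics of measure zero, or about whether the past boundary is a curvature singularity. It does not apply to a rapidly contracting past, such as that of global de Sitter space with $3H>\sigma$. It covers chaotic eternal inflation only to the extent that (A)–(C) and Eq. (20) can be verified there. The noise is a classical ingredient of the metric, and I have not derived it from a quantum state or from Einstein's equations. Finally, the BGV theorem needs no noise and applies to a single geodesic, so it is not contained in Theorem 1.

## 7. Conclusion

I have shown that expansion is not needed for a kinematic proof of past incompleteness. Fresh inhomogeneous fluctuations spread a geodesic over an ever larger region of phase space. Unless the causal past grows fast enough to hold that region, the geodesic is blueshifted and ends after a finite affine length.

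For persistent noise, the condition of positive average expansion is replaced by Eq. (20), which static, oscillating and slowly contracting universes all satisfy. In flat space the critical contraction rate is given by Eq. (19), and the critical rate of fading is $t^{-1/2}$. Within the class of models considered here, a universe with bounded lapse can have a complete past only if its fluctuations were not persistent, or if its causal past reaches exponentially large volumes.
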